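\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}

\newcommand\Pic{\operatorname{Pic}}
\newcommand\Hess{\operatorname{Hess}}
\newcommand\ev{\operatorname{ev}}
\newcommand\dd{\mathrm d}
\newcommand\Oc{\mathcal O}
\newcommand\B{\mathcal B}
\newcommand\M{\mathcal M}
\newcommand\T{\mathcal T}
\newcommand\V{\mathcal V}
\newcommand\E{\mathcal E}
\newcommand\Q{\mathcal Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\CC{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\tG{\widetilde\Gamma}

\begin{document}

\title{Nodal curves whose normalization determines the $K3$ surface}
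\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(S,H)$ be a primitively polarized $K3$ surface of genus $p$. We study the degree of the map sending a nodal curve in $|mH|$ to its normalization, as $S$ varies. For all but finitely many pairs $(p,m)$, and for every geometric genus $g\ge12$, this map is birational onto its image on a component of the universal Severi variety. The bound $12$ is sharp: in genus $11$ the degree is at least exponential in the square root of the arithmetic genus.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A general hyperplane section of a general $K3$ surface of genus $p$ determines the surface when $p=11$ or $p\ge13$. This is a theorem of Ciliberto, Lopez and Miranda \cite{CLM}; explicit reconstructions, following a program of Mukai, are given in \cite{ABS,Fe}. For $p=12$ the statement is false \cite{Mu}.

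Here we ask the same question for the \emph{normalization of a nodal curve}, so that the position of the nodes is forgotten too. We work over $\CC$, with the following stacks.

\begin{itemize}
\item[$\B_p$:] the $19$-dimensional stack of $K3$ surfaces $S$ with a primitive ample line bundle $H$ such that $H^2=2p-2\ge2$.
\item[$\V_{p,m,\delta}$:] the stack of pairs $(S,X)$ with $(S,H)\in\B_p$ and $X\in|mH|$ irreducible, having exactly $\delta$ nodes as singularities. It is smooth of dimension $19+g$, where
\[
p_a=m^2(p-1)+1,\qquad g=p_a-\delta.
\]
\end{itemize}
Normalizing $X$ gives the moduli map $c:\V_{p,m,\delta}\to\M_g$.

Flamini, Knutsen, Pacienza and Sernesi \cite{FKPS} proved that $c$ is dominant on every component if $m=1$ and $2\le g<p\le11$, and asked whether it is generically finite for $12\le g<p$. Generic finiteness on one component was later proved in wide ranges by Kemeny \cite{Ke} (for $m=1$ he needs $g\ge12$, $13$ or $15$, according to $p$ modulo $6$) and by Ciliberto, Flamini, Galati and Knutsen \cite{CFGK} (who reach $g\ge11$ for $m\ge5$, $p\ge7$). These papers do not address the degree of $c$. We prove:

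\begin{theorem}\label{thm:main}
There are constants $p_0$ and $\epsilon>0$ such that the following holds for all $p\ge2$ and $m\ge1$ with $p_a\ge p_0$.
\begin{itemize}
\item[(i)] For every $g$ with $12\le g\le p_a$, there is an irreducible component $\V\subset\V_{p,m,\delta}$ which $c$ maps birationally onto its image. Moreover, let $(S,X)\in\V$ be very general and let $f:C\to S$ be the normalization of $X$. Then every unramified morphism from $C$ to a projective $K3$ surface $S'$ is the composition of $f$ with a rational map $S\dashrightarrow S'$.
\item[(ii)] For $g=11$, the components of $\V_{p,m,\delta}$ which dominate $\M_{11}$ have total degree at least $\exp(\epsilon\sqrt{p_a})$ over it.
\end{itemize}
\end{theorem}

Degrees refer to coarse moduli spaces. Bruno and Lelli-Chiesa show in the preprint \cite{BL} that $\V_{p,1,\delta}$ is irreducible for $p\ge5$ and $g\ge4$. We use their result only for the following consequence.

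\begin{corollary}
Let $p\ge p_0$ and $2\le g\le p$. Then $c:\V_{p,1,\delta}\to\M_g$ is birational onto its image if and only if $g\ge12$.
\end{corollary}

The theorem leaves out only finitely many pairs $(p,m)$. For example, it applies to curves of large degree on quartic surfaces. Some pairs have to be left out, as $(p,m)=(12,1)$ shows, but we do not determine them, and we have not made $p_0$ explicit.

In the spirit of Donagi's generic Torelli theorem \cite{D}, we recover $S$ from the germ of $c(\V)$ at $[C]$. The curves on a fixed surface sweep out a leaf of a foliation of $c(\V)$. Its tangent space is $e\cdot H^0(\omega_C)$, where $e\in H^0(\omega_C^3)^\vee$ is the class of the normal sequence, as in Beauville--M\'erindol \cite{BM}. We show that $c(\V)$ carries no other foliation of this shape. The critical case is $g=12$. There $c(\V)$ has codimension two, and tangency imposes at most $24$ conditions on the $55$ coordinates of $e$, so integrability has to be used as well. We do this near a graph curve \cite{BE} on a Kummer surface, where the problem becomes combinatorial.

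The deformation theory is collected in \S\,\ref{S:def}. In \S\,\ref{S:rigid} we give a criterion for birationality and reduce it to genus $12$. The degeneration is described in \S\,\ref{S:graph}, and the limit equations are solved in \S\,\ref{S:model}. In \S\,\ref{S:proof} we construct the degenerate curves, prove the theorem and list some questions.

\section{Deformation theory and vector fields}\label{S:def}

The stable maps of genus $g$ to the fibres of the Kuranishi family of a $K3$ surface form a space of dimension at least $(g-1)+20$ at each point. Those of class $mH$ lie over the locus where $H$ remains algebraic. Hence the stack of such maps over $\B_p$ has everywhere dimension at least $19+g$ (cf.\ \cite{Ke,LL}).

An \emph{immersion} is an unramified morphism $f:C\to S$ from a connected nodal curve. A nonzero $2$-form $\sigma$ on $S$ identifies its normal bundle with $\omega_C$. So the stack of maps is smooth over $\B_p$ at $f$, of relative dimension $g$. The conormal sequence of $f$ has a class
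\[
e_f\in\operatorname{Ext}^1(\Omega_C,\omega_C^{-1})=H^0(\Omega_C\otimes\omega_C^2)^\vee ,
\]
and the deformation of $f$ given by $\omega\in H^0(\omega_C)$ has Kodaira--Spencer class $e_f\,\omega\in\operatorname{Ext}^1(\Omega_C,\Oc_C)$.

Let $U$ be a chart of the stack of immersions of stable curves, on which the moduli map is unramified. Let $\E$ be the sheaf of families of classes $e\in H^0(\Omega_C\otimes\omega_C^2)^\vee$ such that $e\,\omega$ is tangent to $U$ for all $\omega$. A \emph{frame} is a local choice of $g$ disjoint, homologically independent loops on the smooth curves of the family. The periods along them identify $H^0(\omega_C)$ with a fixed space $V=\CC^g$. A section $e$ of $\E$ then defines vector fields $\xi_\omega=e\,\omega$, for $\omega\in V$. For smooth nonhyperelliptic curves they determine $e$, by Noether's theorem.

We write $\partial_\omega$ for the vector fields defined by $e_f$. \emph{They commute.} Indeed, on a fibre of $U\to\B_p$, the integrals of $\sigma$ over the cylinders swept out by the $g$ loops are coordinates in which the $\partial_\omega$ are constant (cf.\ \cite{DM}).

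Consider more generally a manifold $U$ and a vector space $V$ with $\dim V\ge3$. A \emph{field} is a section $\xi$ of $V^\vee\otimes\T_U$. For a function $\phi$, we let $\xi\phi$ be the $V^\vee$-valued function $\omega\mapsto\xi_\omega\phi$. Fix a pointwise injective field $\partial$ whose components commute. For $V^\vee$-valued functions $\lambda$ and fields $\xi$, put
\begin{gather*}
(\lambda\wedge\xi)(\omega,\omega')=\lambda(\omega)\xi_{\omega'}-\lambda(\omega')\xi_\omega,\\
\dd\xi(\omega,\omega')=[\partial_\omega,\xi_{\omega'}]-[\partial_{\omega'},\xi_\omega],\qquad
\dd\lambda(\omega,\omega')=\partial_\omega\lambda(\omega')-\partial_{\omega'}\lambda(\omega).
\end{gather*}

\begin{definition}
A field $\xi$ is \emph{integrable} if, on a dense open set,
\begin{equation}\label{eq:int}
[\xi_\omega,\xi_{\omega'}]=(\lambda\wedge\xi)(\omega,\omega')
\end{equation}
for some $\lambda$. It is a \emph{variation} if, on a dense open set,
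\begin{equation}\label{eq:var}
\dd\xi=\lambda\wedge\partial+\vartheta\wedge\xi,\qquad\dd\vartheta=0
\end{equation}
for some $\lambda,\vartheta$. It is \emph{exotic} if it has one of these two properties and is not the product of $\partial$ and a function.
\end{definition}

Both properties are preserved when $\xi$ is multiplied by a function, and the second one also when a multiple of $\partial$ is added. A field $\xi_\omega=\phi(\omega)\zeta$ of rank one is always integrable, with $\lambda=-\zeta\phi$.

\begin{lemma}\label{lem:spec}
Let $D=\{s=0\}\subset U$ be a smooth hypersurface, with $\partial s=0$. Let $\E$ be a vector bundle of fields tangent to $D$, which contains $\partial$ and is such that $\E|_D\to V^\vee\otimes\T_D$ is injective. If $\E$ has an exotic meromorphic section $\xi$, then so has $\E|_D$.
\end{lemma}

\begin{proof}
We work near a general point of $D$. Suppose that $\xi$ is integrable, and rescale it so that $\xi|_D$ is defined and nonzero. If $\xi|_D$ has rank at least two, then $\lambda\mapsto\lambda\wedge\xi$ is injective, so that $\lambda$ extends across $D$. Thus $\xi|_D$ is integrable in any case. If it is a multiple of $\partial$, rescale so that $\xi=\partial+s^k\eta$, where $k\ge1$ and $\eta|_D$ is not a multiple of $\partial$. The terms of order $s^k$ in \eqref{eq:int} show that $\eta|_D$ is a variation, with $\vartheta=0$.

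Suppose that $\xi$ is a variation. We may assume that $\xi|_D$ is defined and is not a multiple of $\partial$. If $(\lambda,\vartheta)\mapsto\lambda\wedge\partial+\vartheta\wedge\xi$ is injective on $D$, then $\lambda$ and $\vartheta$ extend, and $\xi|_D$ is a variation. Otherwise take a nonzero element $(\lambda,\vartheta)$ of the kernel. Then $\vartheta\ne0$, and restriction to $\ker\vartheta$ shows that $\lambda=\phi\vartheta$ for a function $\phi$. So $\xi|_D+\phi\partial$ has rank one, and is exotic.
\end{proof}

An \emph{exotic section} of a component $\V\subset\V_{p,m,\delta}$ will mean an algebraic section of $\E$, over a variety \'etale over $\V$, which is not a multiple of $e_f$ and which is integrable in every frame or a variation in every frame. Up to the operations allowed above, the section produced by Lemma \ref{lem:spec} is determined algebraically by the limit of the line spanned by $\xi$ in $\E$ or in $\E/\Oc\partial$. In particular it does not depend on the frame, and it can be taken algebraic if $\xi$ is.

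\section{A criterion for birationality}\label{S:rigid}

\begin{definition}
A component $\V\subset\V_{p,m,\delta}$ is \emph{rigid} if:
\begin{itemize}
\item[(R1)] $c|_\V$ is generically finite, and the general $C$ is not hyperelliptic;
\item[(R2)] $\V$ has no exotic section;
\item[(R3)] if $S$ is very general and $B$ is a component of the fibre of $\V$ over $S$, there is no irreducible finite cover $\Sigma\to S$ of degree $>1$ to which the general map $C\to S$ of $B$ lifts.
\end{itemize}
\end{definition}

The components $B$ are permuted transitively by monodromy, so it suffices to check (R3) for one of them.

\begin{proposition}\label{prop:torelli}
A rigid component has the properties stated in Theorem \ref{thm:main}(i).
\end{proposition}

\begin{proof}
Let $f\in\V$ be very general, and let $f':C\to S'$ be an immersion. The immersions of smooth curves of genus $g$ in polarized $K3$ surfaces form countably many families, of dimension at most $19+g$. Hence $f'$ belongs to a family $\V'$ of dimension $19+g$ which dominates $c(\V)$, and $(f,f')$ is a very general point of a component $Z$ of $\V\times_{\M_g}\V'$, generically \'etale over both factors. On $Z$ the section $e_{f'}$ of $\E$ is integrable. By (R2) it is a multiple of $e_f$. So the fibres of the maps from $Z$ to the two moduli stacks of surfaces have the same tangent spaces. Let $B$ be their common component through $(f,f')$, with universal curve $\mathcal C$ and evaluation maps $\ev:\mathcal C\to S$, $\ev':\mathcal C\to S'$.

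At a general point of $B$, scale the $2$-forms so that $e_f=e_{f'}$. This identifies the extensions $f^*\T_S$ and $f'^*\T_{S'}$ of $\omega_C$ by $\T_C$. A tangent vector to $B$ defines the same section of $\omega_C$ for $f$ and for $f'$, since $\omega\mapsto e_f\,\omega$ is injective. Therefore the differentials of $\ev$ and $\ev'$ along $C$ differ by a homomorphism from the trivial bundle $\mathcal N_{C/\mathcal C}$ to $\T_C$, which must vanish. It follows that the image of $(\ev,\ev')$ is a surface. The curves of $B$ lift to it, so by (R3) it is the graph of a rational map $S\dashrightarrow S'$.

If $f'\in\V$, this map is birational by symmetry. It is then an isomorphism taking $f(C)$ to $f'(C)$.
\end{proof}

\begin{proposition}\label{prop:ascent}
If $\delta\ge1$ and $\V_{p,m,\delta}$ has a rigid component $\V$, then $\V_{p,m,\delta-1}$ has a rigid component.
\end{proposition}

\begin{proof}
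Take $f:C\to S$ general in $\V$. Gluing the two points over one node gives an immersion $C_1\to S$ of genus $g+1$. Its deformation space $U$ is smooth, and the general point of $U$ lies in a component $\V_1\subset\V_{p,m,\delta-1}$. Let $s$ be the integral of $\sigma$ over a small disc bounding the image of the vanishing cycle. In suitable coordinates the image of the curve near the node is $z_1z_2=t$, and then $s$ is $t$ times a unit. By Stokes' theorem, $\partial_\omega s$ is, up to sign, the period of $\omega$ on the vanishing cycle. Thus $D=\{s=0\}$ is smooth. It is \'etale over $\V$.

The map $U\to\overline\M_{g+1}$ is transverse to the boundary, and $D\to\M_g$ is unramified. This gives (R1) for $\V_1$. It also shows that no nonzero tangent vector to $U$ keeps $C$ fixed and moves only the two glued points. Dually, the conormal space $W\subset H^0(\Omega_{C_1}\otimes\omega_{C_1})$ of $U$ generates $\Omega_{C_1}\otimes\omega_{C_1}$ at the node. Property (R3) passes from $\V$ to $\V_1$, because a limit of maps lifting to $\Sigma$ lifts to $\Sigma$.

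Let $\mathfrak m$ be the ideal of the node. Then $H^0(\mathfrak m\,\omega_{C_1})=H^0(\omega_C)$ and $H^0(\mathfrak m^2\Omega_{C_1}\otimes\omega_{C_1}^2)=H^0(\omega_C^3)$. Let $e$ belong to the fibre of $\E$ at $C_1$, and let $\bar e$ be its restriction to $H^0(\omega_C^3)$. For $\omega\in H^0(\omega_C)$ the vector $e\,\omega$ is tangent to $D$, since $\mathfrak m$ kills the torsion of $\Omega_{C_1}$, and its image in $H^1(\T_C)$ is $\bar e\,\omega$. As $C$ is not hyperelliptic, $H^0(\omega_{C_1})$ surjects onto $\omega_{C_1}\otimes\Oc/\mathfrak m^2$. Hence $W\cdot H^0(\omega_{C_1})$, which is killed by $e$, surjects onto $\Omega_{C_1}\otimes\omega_{C_1}^2\otimes\Oc/\mathfrak m^2$. So $e\mapsto\bar e$ is injective.

An exotic section of $\V_1$ becomes meromorphic near a general point of $D$ after taking a root of $s$. Use frames containing the vanishing cycle, and restrict all fields to the $\omega$ with period zero on it. Lemma \ref{lem:spec} then gives an exotic section of $\V$, a contradiction.
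\end{proof}

\section{The degeneration to a graph curve}\label{S:graph}

For $g=11$ or $12$, let $\Gamma$ be the trivalent graph of genus $g$ with vertices $y_i,z_i$ and edges
\[
y_iy_{i+1},\qquad y_iz_i,\qquad z_iz_{i+2}\qquad(i\in\ZZ/(g-1)).
\]
For $g=11$ put $\tG=\Gamma$. For $g=12$, let $\tG$ be obtained by inserting a vertex $o$ in the edge $y_1y_2$. We call this edge \emph{long} and all the others \emph{short}. Thus $\tG$ has $20$ or $23$ vertices.

\begin{definition}\label{def:graphmap}
Let $(S_0,H)\in\B_p$ have Picard number $20$. Consider a nodal curve with smooth rational components $R_v$ and dual graph $\tG$, and attach to each $R_v$, at one point, a possibly empty tree $T_v$ of rational curves. A stable map $f_0$ of class $mH$ from the resulting curve to $S_0$ is a \emph{graph map} if:
\begin{itemize}
\item[(a)] it is birational on each component, the two branches at each node have distinct image germs, and it is an immersion at the nodes given by the edges of $\tG$;
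\item[(b)] the classes $\beta_v=f_{0*}[R_v+T_v]$ span $\Pic(S_0)\otimes\mathbb Q$;
\item[(c)] no tree cut off by a separating node has class proportional to $H$.
\end{itemize}
\end{definition}

For $g=12$ the $\beta_v$ satisfy three independent linear relations. We write them as $\sum_vP(v)\otimes\beta_v=0$, with $P(v)\in\CC^3$. For $g=11$ put $P=0$. If $h$ is an oriented edge of $\tG$ from $v$ to $v'$, let $\bar h$ be the opposite edge and $w_h=P(v')-P(v)$. Define
\begin{equation}\label{eq:A}
A=\Big\{(x_h)\ :\ x_{\bar h}=-x_h,\quad\sum x_hw_h=0\Big\},
\end{equation}
where the sum has one term for each edge. The equations say that the numbers $\sum_{h\text{ from }v}x_h$ are the values on the $\beta_v$ of a linear form on $\Pic(S_0)$; this form necessarily kills $H$. So $A$ contains $V:=H_1(\Gamma,\CC)$, and $\dim A=19+g$.

Put $t_h=x_h$ for a short edge. We give the index $0$ to the long edge, oriented from $y_1$ to $y_2$. We denote by $b,b'$ and $w,w'$ the coordinates and vectors of its two halves, and put $t_0=bb'$. For $g=12$ we assume from now on that $w,w'$ are independent. Then $b$ and $b'$ are linear combinations of the short coordinates.

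\begin{lemma}\label{lem:local}
Let $U$ be an irreducible component of the deformation space of a graph map over $\B_p$. There is a finite surjective map of germs $x:U\to(A,0)$ such that the smoothing parameters of the nodes of the stable model are the $t_h$, up to units. The general point of $U$ belongs to a component $\V\subset\V_{p,m,\delta}$ satisfying {\rm(R1)}.
\end{lemma}

\begin{proof}
Let $x_h$ be the integral of $\sigma$ over a disc bounding the image of the oriented vanishing cycle of $h$. As in Proposition \ref{prop:ascent}, this is a smoothing parameter of the node. Contracting $R_o$ multiplies two such parameters. Capping off with these discs the part of the curve near $R_v\cup T_v$, we find
\[
\sum_{h\text{ from }v}x_h=\int_{\beta_v}\sigma .
\]
So $x$ takes values in $A$. By the local Torelli theorem, $A/V$ is a chart of $\B_p$ at $S_0$.

If $x=0$, the surface is $S_0$ and all components of the curve are rational. Rational curves do not move on $S_0$, so the image is that of $f_0$. By (a) no node is smoothed, and the map is $f_0$. Hence $x$ is finite. It is surjective because $\dim U\ge19+g$.

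At a very general point of $U$ the surface has Picard number one, so the curve $C$ is smooth by (c). The deformations with fixed surface, contracted with $\sigma$, give $1$-forms on $C$ with arbitrary periods in $V$, hence all of $H^0(\omega_C)$. These forms vanish where $df$ does, so $f$ is an immersion. It is birational onto its image, since \'etale covers of curves of lower genus move in dimension less than $g$.

Let $\Omega\subset A$ be a small general ball and $\Delta$ a small disc. For a suitable $k$, the map $(a,s)\mapsto s^ka$ lifts to a map
\begin{equation}\label{eq:scale}
\Omega\times\Delta\longrightarrow U.
\end{equation}
Along $\Omega$, the logarithmic differentials of the smoothing parameters are $d\log t_h+O(s)$. They span the cotangent space of $\Omega$, so the moduli map is generically finite on $U$. Since $19+g>2g+1$, the general $C$ has gonality at least four. Finally, on a very general $K3$ surface, the general member of a component of the locus of integral curves of genus $g>0$ in $|mH|$ is nodal if its normalization is not trigonal \cite[Theorem (B.4)]{DS}.
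\end{proof}

Let now $g=12$. Let $a_h\in V^\vee$ be the coefficient of the oriented edge $h$ of $\Gamma$ in a cycle. Let $\partial$ be the constant field on $A$ given by $V\subset A$, so that $\partial x_h=a_h$. Fix a cyclic order of the three edges leaving each vertex of $\Gamma$, and let $h^+$ be the successor of $h$. A field $\xi$ on an open subset of $A$ is \emph{admissible} if there are functions $\mu_v$ such that, for every edge $h$ of $\Gamma$ from $v$ to $v'$,
\begin{equation}\label{eq:adm}
\xi\log t_h\equiv\mu_v\,a_{h^+}+\mu_{v'}\,a_{\bar h^+}\pmod{a_h}.
\end{equation}

\begin{proposition}\label{prop:limit}
If the component $\V$ of Lemma \ref{lem:local} has an exotic section, then there is an admissible exotic field on an open subset of $A$.
\end{proposition}

\begin{proof}
After replacing $k$ by a multiple and shrinking $\Omega$, we may pull the section back by \eqref{eq:scale} to a meromorphic one. The logarithmic Kodaira--Spencer map makes $\T_\Omega$ a subbundle of the bundle with fibres $H^0(\omega_C^2)^\vee$, where $C$ is the stable model. So $\E$ extends across $s=0$ as a subbundle of the bundle with fibres $H^0(\omega_C^3)^\vee$. The vanishing cycles identify $H^0(\omega_C)$ with $V$. After multiplication by $s^k$, the field of $e_f$ becomes the constant field $\partial$.

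For $s=0$, the curve $C$ is the graph curve of $\Gamma$. Up to a universal constant, $d\log t_h$ is the section $q_h$ of $\omega_C^2$ with biresidue $1$ at the node $h$ and $0$ at the other nodes. Thus $\xi_\omega\log t_h=e(q_h\omega)$. Number the nodes on $R_v$ cyclically, and let $\alpha_{ij}$ be the form on $R_v$ with residues $1$ and $-1$ at $i$ and $j$. The section $\alpha_v=-\alpha_{12}\alpha_{23}\alpha_{31}$ of $\omega_C^3$, extended by zero, depends only on the cyclic order. Since $q_1=\alpha_{12}\alpha_{13}$ on $R_v$, we get, again up to a universal constant,
\[
q_h\omega=a_{h^+}(\omega)\,\alpha_v+a_{\bar h^+}(\omega)\,\alpha_{v'}\qquad\text{if }a_h(\omega)=0 .
\]
This gives \eqref{eq:adm} with $\mu_v=e(\alpha_v)$. Taking a cycle through $v$ which avoids $v'$, we see that $\alpha_v$ is one of the products $q_h\omega$. These products also realize arbitrary values at the nodes, so they span $H^0(\omega_C^3)$. Hence $e\mapsto\xi$ is injective on $s=0$, and Lemma \ref{lem:spec} applies.
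\end{proof}

\section{The limit equations in genus $12$}\label{S:model}

In this section $P$ is any map from the $23$ vertices of $\tG$ to $\CC^3$, and $A$ is defined by \eqref{eq:A}.

\begin{theorem}\label{thm:model}
If $P$ is general, there is no admissible exotic field on any open subset of $A$.
\end{theorem}

We first collect some facts about $\Gamma$. Let $M_v\subset V^\vee$ be the plane spanned by the $a_h$ with $h$ leaving $v$. For $h=vv'$ put $M_h=M_v+M_{v'}$ and $n_h=a_{h^+}a_{\bar h^+}\in S^2V^\vee$. Let $\Q\subset S^2V^\vee$ be the span of the squares $a_h^2$. Then $S^2M_v$ is spanned by three of these squares, and $S^2M_h=S^2M_v+S^2M_{v'}+\CC n_h$.

\begin{lemma}\label{lem:graph}
\begin{itemize}
\item[(i)] Every cut of $\Gamma$ with at most three edges isolates a vertex. We have $\dim M_h=3$, and $M_h\cap M_{h'}=M_v$ for distinct edges $h,h'$ at $v$.
\item[(ii)] The $33$ forms $a_h^2$ and the $33$ forms $n_h$ are linearly independent.
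\item[(iii)] If $L\in V^\vee$ and $L^2\in\Q$, then $L\in M_v$ for some $v$.
\item[(iv)] If $L^2\in\Q+\CC^*n_0$, or if $La_0\in\Q$, then $L\in M_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Such a cut misses the cycle of the $y_i$ or that of the $z_i$. Each vertex separated from that cycle contributes an edge $y_iz_i$, and the other cycle contributes two edges. So there is only one such vertex. It follows that deleting a path with at most three vertices, which has at most five outgoing edges, leaves a connected graph. The relations among the $a_h$ are generated by cuts, so $\dim M_h=3$ and $\dim(M_h+M_{h'})=4$.

(ii) By (i) and Menger's theorem, each edge is the only common edge of two cycles. So the squares are independent. Let $O$ be the cycle $y_0y_1\dots y_{10}$, and let $\Pi_i$ be the pentagon $y_iy_{i+1}y_{i+2}z_{i+2}z_i$. These twelve cycles are a basis of $V$. Every element of $\Q$ vanishes on a pair of disjoint cycles, and $n_h$ is nonzero on such a pair exactly when $h$ joins the two cycles. The pair $(\Pi_i,\Pi_{i+3})$ is joined only by $y_{i+2}y_{i+3}$, and $(\Pi_i,\Pi_{i+4})$ only by $z_{i+2}z_{i+4}$. The pair $(\Pi_i,\,O-\Pi_{i-1}-\Pi_{i+1})$ is joined by $y_{i+1}z_{i+1}$ and two edges of $O$. This proves (ii).

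(iii) Put $L_i=L(\Pi_i)$. Pairs of disjoint cycles give $L_iL_j=0$ when $i,j$ are at distance at least $3$ in $\ZZ/11$, and
\[
L_i\,\big(L(O)-L_{i-1}-L_{i+1}\big)=0,\qquad L(O)\big(2L(O)-\textstyle\sum L_i\big)=0 ,
\]
where $2O-\sum\Pi_i$ is the cycle of the $z_i$. If all $L_i$ vanish, then $L=0$. Otherwise we may assume that $L_0\ne0$ and $L_i=0$ for $i\ne-2,-1,0$. Then $L(O)=L_{-1}$. If $L_{-1}=0$, this means that $L\in M_{z_0}$. If not, $L_{-1}=L_{-2}+L_0$, and $L\in M_{y_0}$.

(iv) The annihilator of $M_0$ has the basis
\[
\Pi_3,\dots,\Pi_9,\qquad O-\Pi_{-2}-\Pi_0-\Pi_2,\qquad O-\Pi_{-1}-\Pi_1-\Pi_3 .
\]
These nine cycles avoid $y_1$ and $y_2$. Each is disjoint from $\Pi_{-1}$ or $\Pi_2$, and also from $\Pi_0$ or $\Pi_1$. In the first case $L_{-1}L_2\ne0$, and in the second we use $a_0(\Pi_0)=a_0(\Pi_1)=1$. Either way $L$ kills all nine.
\end{proof}

At a vertex $v$, we number the outgoing edges $1,2,3$ cyclically, and let $v_i$ be their other ends. Choose $\omega_i\in V$ killing $M_{v_i}$, with $a_{i+1}(\omega_i)=1$ and hence $a_{i-1}(\omega_i)=-1$. Then $\omega_1+\omega_2+\omega_3$ kills $M_v$. We write $\xi_i,\partial_i$ for $\xi_{\omega_i},\partial_{\omega_i}$. By \eqref{eq:adm},
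\begin{equation}\label{eq:mu}
\xi_it_i=\mu_vt_i\qquad(i=1,2,3).
\end{equation}
At $y_1$ we let the long edge be number $3$. Let $\Gamma^\circ$ be obtained from $\Gamma$ by deleting $y_1$ and $y_2$. The generality of $P$ will be used in the following form.

\begin{itemize}
\item[(G1)] The vectors $w_h$ of any three edges of $\tG$ are independent. In particular, any five coordinates are independent on $A$, and the class $u_h$ of $w_h$ in $\CC^3/\langle w,w'\rangle$ is nonzero for each short edge.
\item[(G2)] If $vv'$ is an edge of $\Gamma^\circ$, numbered $1$ at both ends, then $w_1$, $w_3-w_2$ and $w'_3-w'_2$ are independent. Here the primes refer to $v'$.
\item[(G3)] In the relation $r_1w_1+r_2w_2+rw+r'w'=0$ at $y_1$ we have $r_1\ne r_2$. (All four coefficients are nonzero by (G1).)
\item[(G4)] Let $\Gamma'$ be $\Gamma^\circ$, or $\tG-v$ with $v\in\Gamma^\circ$. If numbers $\gamma_h$ attached to the edges of $\Gamma'$ satisfy $\sum\gamma_ha_h(\omega)w_h=0$ for every cycle $\omega$ of $\Gamma'$, then they are all equal.
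\end{itemize}

The first three conditions hold for general $P$ because $\Gamma$ has no triangles. The last one says that every drawing of $\Gamma'$ with edges parallel to those of $P$ is a translate of a multiple of $P$. By a theorem of Whiteley \cite[Theorem 8.2.2]{Wh}, this holds for general $P$ if
\[
3\,\#\{\text{vertices}\}-2\,\#\{\text{edges}\}
\]
equals $4$ for $\Gamma'$ and is at least $4$ for each subgraph with an edge. For an induced subgraph, this quantity is the number of edges of $\tG$ leaving it, plus one if it contains $o$. So the hypothesis follows from Lemma \ref{lem:graph}(i).

In what follows we shrink the domain of $\xi$ whenever necessary.

\begin{lemma}\label{lem:ends}
Let $\xi$ be admissible, with $\mu_v=0$ for $v\in\Gamma^\circ$ and $\xi b,\xi b'\in M_0$. After subtracting a multiple of $\partial$, we have $\xi x_h=0$ for all edges of $\Gamma^\circ$. At $y_1$ there is then a function $\rho$ such that
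\begin{equation}\label{eq:rho}
\xi_3(x_1,x_2,b,b')=\rho\,(r_1,r_2,r,r'),\qquad\xi_ix_i=\theta\rho\,x_i\quad(i=1,2),
\end{equation}
where $\theta=r/b+r'/b'$. If $\rho$ or its analogue $\tilde\rho$ at $y_2$ vanishes, then $\xi=0$.
\end{lemma}

\begin{proof}
On $\Gamma^\circ$ we have $\xi x_h=\gamma_ha_h$. Evaluate $\sum w_h\,\xi x_h=0$ on the cycles of $\Gamma^\circ$. By (G4) the $\gamma_h$ are equal, which is the first claim. Evaluating the same identity on $\omega_3$ gives the first formula in \eqref{eq:rho}. The second follows from \eqref{eq:mu}, since $\mu_{y_1}=\xi_3\log(bb')=\theta\rho$.

As $r_1u_1+r_2u_2=0$, the form $u_1\xi x_1+u_2\xi x_2\in M_{y_1}$ vanishes on $\omega_3$. On $\omega_1$ it takes the value $r_1u_1\kappa\rho$, where
\[
\kappa=1+\theta\,(x_1/r_1+x_2/r_2)\ne0 .
\]
So this form is zero if and only if $\rho=0$. Its sum with the analogous form at $y_2$ is zero. Hence $\rho$ and $\tilde\rho$ vanish together. If they do, $\xi$ kills all short coordinates by \eqref{eq:rho}.
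\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model} for integrable fields]
Let $\xi$ be admissible and satisfy \eqref{eq:int}. Put $\nabla=\xi-\lambda$ and $\ell_h=\xi\log t_h$. For each function $\phi$, the form
\[
\Hess\phi\,(\omega,\omega')=\nabla_\omega(\xi_{\omega'}\phi)
\]
is symmetric by \eqref{eq:int}. If $\xi\phi$ lies in a fixed subspace $M$, then $\Hess\phi\in S^2M$. Moreover, $\Hess\phi=\phi\,\big(\Hess\log\phi+(\xi\log\phi)^2\big)$.

\smallskip
\emph{Step 1: $\mu_v\mu_{v'}=0$ for every short edge $vv'$.}
Apply $\nabla$ to \eqref{eq:adm}. The symmetry of $\Hess\log t_h$ gives $\nabla\mu_v\in M_h$ for each $h$ at $v$. So $\nabla\mu_v\in M_v$, and
\begin{equation}\label{eq:hess}
\Hess\log t_h\in S^2M_v+S^2M_{v'}\subset\Q .
\end{equation}
For a short edge we get $\Hess x_h\equiv2\mu_v\mu_{v'}x_hn_h$ modulo $\Q$. Now $\sum u_hx_h=0$, where only short edges occur and all $u_h\ne0$. The claim follows from Lemma \ref{lem:graph}(ii). Consequently the Hessians of all coordinates, including $b$ and $b'$, lie in $\Q$.

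\smallskip
\emph{Step 2: the long edge.}
Put $L=\xi\log(b/b')$. By Step 1, $\Hess\log b\equiv-(\xi\log b)^2$ modulo $\Q$, and likewise for $b'$. Adding and subtracting, and using \eqref{eq:hess}, we get
\begin{equation}\label{eq:L}
\ell_0^2+L^2\in\Q,\qquad\Hess\log(b/b')+\ell_0L\in\Q .
\end{equation}
If $\mu_{y_1}\mu_{y_2}\ne0$, then $L\in M_0$ by Lemma \ref{lem:graph}(iv). Otherwise $\ell_0^2$ and $L^2$ lie in $\Q$. Then $L$ lies in some $M_v$, so $\Hess\log(b/b')\in\Q$, and $\ell_0L\in\Q$. Thus every element of the span of $\ell_0$ and $L$ has its square in $\Q$. By Lemma \ref{lem:graph}(iii) this span lies in a single $M_v$. We are therefore in one of two cases, and we define a set $J$ of vertices accordingly:
\begin{itemize}
\item[(A)] $\xi b,\xi b'\in M_0$, and $J=\{y_1,y_2\}$;
\item[(B)] $\mu_{y_1}\mu_{y_2}=0$ and $\xi b,\xi b'\in M_v$ with $v\in\Gamma^\circ$, and $J=\{v\}$.
\end{itemize}
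In both, $\Hess b$ and $\Hess b'$ involve only the squares of edges meeting $J$.

\smallskip
\emph{Step 3: $\mu_z=0$ for every vertex $z\notin J$.}
Suppose $\mu=\mu_z\ne0$. Then the functions $\mu$ of the three neighbours of $z$ vanish, so $\ell_i\in M_z$ for the edges $i=1,2,3$ at $z$. Number them so that $2$ and $3$ do not meet $J$. We claim that $\Hess t_i\in\CC a_1^2$ for all $i$. By Steps 1 and 2, the squares $a_2^2,a_3^2$ occur in the identity $\sum w_h\Hess x_h=0$ only through the short edges at $z$. Their vectors $w_h$ are independent, so the claim holds for them. If the long edge ends at $z$, we are in case (B), and $\Hess t_0\in S^2M_z\cap S^2M_v\subset\CC a_1^2$.

The claim gives $\nabla(\xi_1t_i)=0$. For $i=1$, by \eqref{eq:mu}, this reads $\nabla\mu=-\mu\ell_1$. Hence
\[
\Hess t_i\,(\,\cdot\,,\omega_i)=\nabla(\mu t_i)=\mu t_i(\ell_i-\ell_1).
\]
Evaluating on $\omega_1$ gives $\xi_1t_i=\mu t_i$. So $\nabla(\mu t_i)=0$, and $\ell_1=\ell_2=\ell_3$. But then $3\mu=\ell_1(\omega_1+\omega_2+\omega_3)=0$, a contradiction.

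\smallskip
\emph{Step 4: conclusion.}
In case (A), Lemma \ref{lem:ends} applies. Evaluate the first form in \eqref{eq:L} on $(\Pi_{-1},\Pi_2)$; the result is unaffected by the subtraction of a multiple of $\partial$. With tildes referring to $y_2$, we find
\[
\rho\tilde\rho\,\big(r\tilde r/b^2+r'\tilde r'/b'^2\big)=0 .
\]
So $\rho\tilde\rho=0$, and $\xi$ is a multiple of $\partial$.

In case (B), Step 3 gives $\ell_0\in\CC a_0\cap M_v=0$, and $\xi x_h=\gamma_ha_h$ for the short edges not at $v$. Apply (G4) to $\tG-v$, giving the coefficient $0$ to the halves of the long edge. It shows that all $\gamma_h$ vanish. With the edges at $v$ numbered $1,2,3$, what remains of \eqref{eq:A} is
\[
\textstyle\sum_iw_i\,\xi x_i=\frac12(b'w'-bw)\,L .
\]
So $\xi x_i=s_iL$, where the $s_i$ are nonzero linear forms in $b,b'$. By \eqref{eq:mu},
\[
\mu_v\textstyle\sum_ix_i/s_i=L(\omega_1+\omega_2+\omega_3)=0 .
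\]
The coordinates $x_1,x_2,x_3,b,b'$ are independent, so $\mu_v=0$. Then $L=0$ and $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model} for variations]
Let $\xi$ be admissible and satisfy \eqref{eq:var}. Multiplying by a function, we may assume $\vartheta=0$. Then $\dd\lambda\wedge\partial=0$, so $\dd\lambda=0$, and after subtracting a multiple of $\partial$ we have $\dd\xi=0$. Thus $\xi x_h=\partial\dot x_h$ for a function $\dot x$ with values in $A$.

\smallskip
\emph{Step 1: $\xi b,\xi b'\in M_0$.}
Put $\phi_h=\dot x_h/x_h$ for short edges, and $\phi_0=\dot b/b+\dot b'/b'$. Then $\partial\phi_h\equiv\xi\log t_h$ modulo $a_h$. As in \eqref{eq:hess}, the symmetry of $\partial^2\phi_h$ gives $\partial\mu_v\in M_v$ and $\partial^2\phi_h\in S^2M_v+S^2M_{v'}$. For a short edge, $\partial^2\dot x_h$ lies in the same space. Hence $\partial^2\dot b,\partial^2\dot b'\in\Q$. Differentiating $b'\dot b+b\dot b'=bb'\phi_0$ once and twice gives
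\[
b'\,\partial\dot b+b\,\partial\dot b'\in M_0,\qquad a_0\,(\partial\dot b+\partial\dot b')\in\Q .
\]
The claim follows from Lemma \ref{lem:graph}(iv), since $b\ne b'$. In particular $\partial^2\dot b$ and $\partial^2\dot b'$ involve no square of an edge of $\Gamma^\circ$.

\smallskip
\emph{Step 2: $\mu_v=0$ for $v\in\Gamma^\circ$.}
Let $vv'$ be an edge of $\Gamma^\circ$, with notation as in (G2), and put $\mu=\mu_v$, $\mu'=\mu_{v'}$. By \eqref{eq:mu}, the coefficients of $a_1^2$ in $\partial^2\dot x_2$ and $\partial^2\dot x_3$ are $-\partial_3(\mu x_2)$ and $-\partial_2(\mu x_3)$. So the coefficient of $a_1^2$ in $\sum w_h\partial^2\dot x_h=0$ gives
\begin{equation}\label{eq:edge}
w_2\,\partial_3(\mu x_2)+w_3\,\partial_2(\mu x_3)+w'_2\,\partial'_3(\mu'x'_2)+w'_3\,\partial'_2(\mu'x'_3)\in\CC w_1 .
\end{equation}
Apply $\partial_1$, which kills the last two terms. By (G1), $\partial_1\partial_3(\mu x_2)=\partial_1\partial_2(\mu x_3)=0$. At least two edges at $v$ lie in $\Gamma^\circ$, so also $\partial_2\partial_3(\mu x_1)=0$. With $k_i=\partial_{i+1}\partial_{i+2}\mu$, these three equations read
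\[
x_ik_i=\partial_{i+2}\mu-\partial_{i+1}\mu .
\]
Applying $\partial_i$ gives $x_i\,\partial_1\partial_2\partial_3\mu=k_{i+1}-k_{i+2}$. Sum over $i$ and use $x_1+x_2+x_3\ne0$. We get $\partial_1\partial_2\partial_3\mu=0$, so the $k_i$ are equal. Summing the displayed equations shows that they vanish. So the $\partial_i\mu$ are equal; their sum is zero, and therefore $\partial\mu=0$. The same holds for $\mu'$. Now \eqref{eq:edge} becomes $\mu(w_3-w_2)+\mu'(w'_3-w'_2)\in\CC w_1$, and $\mu=0$ by (G2).

\smallskip
\emph{Step 3: conclusion.}
Apply Lemma \ref{lem:ends}. The field $\gamma\partial$ which is subtracted there has $\dd(\gamma a_h)=0$ for all edges of $\Gamma^\circ$. So $\partial\gamma=0$, and we still have $\dd\xi=0$. By \eqref{eq:rho}, this gives at $y_1$
\[
r_i\,\partial_i\rho=\partial_3(\theta\rho\,x_i)\qquad(i=1,2).
\]
Dividing by $r_i$ and adding, we get $\partial_3(\kappa\rho)=0$. Suppose $\rho\ne0$, and put $d=1/r_1-1/r_2$, which is nonzero by (G3). Then
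\[
\partial_3\log\rho=-\frac{\theta d}\kappa,\qquad\partial_1\log\rho=\frac\theta{r_1}\Big(1-\frac{\theta d\,x_1}\kappa\Big).
\]
Equating the mixed derivatives and multiplying by $-\kappa^2/d$, we find
\[
\partial_1\theta-\frac{\theta^2}{r_2}=\frac{\theta^2}{r_1}\Big(1+\frac{\theta\,(x_1+x_2)}{r_2}\Big).
\]
The left-hand side depends only on $b$ and $b'$, whereas the right-hand side depends on $x_1+x_2$. This contradicts (G1). So $\rho=0$, and the original field is a multiple of $\partial$.
\end{proof}

\section{Birationality for $g\ge12$, and the case $g=11$}\label{S:proof}

It remains to construct graph maps. Attaching rigid rational curves to a given curve is also Kemeny's method in \cite{Ke}. The use of a nodal curve in $|H|$ to make a tree rigid is due to Li and Liedtke \cite{LL}. For the standard facts on Kummer surfaces see \cite{Hu}.

\begin{proposition}\label{prop:exist}
There is $\epsilon'>0$ such that the following holds for all but finitely many $(p,m)$.
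\begin{itemize}
\item[(i)] For $g=12$ there is a graph map for which $P$ satisfies {\rm(G1)--(G4)}, and such that the hexagon $y_0y_1o\,y_2z_2z_0$ carries no trees and maps isomorphically onto a fibre of an elliptic fibration with three fibres of type $I_6$.
\item[(ii)] For $g=11$ there are at least $\exp(\epsilon'\sqrt{p_a})$ graph maps to one surface $(S_0,H)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $E=\CC/\ZZ[\sqrt{-d}]$ with $d\ge1$, and let $S_0$ be the Kummer surface of $E\times E$. It has Picard number $20$. We call \emph{line} the image in $S_0$ of a translate of an elliptic subgroup by a $2$-torsion point. A line is a smooth rational curve which meets four exceptional curves transversally. Distinct lines meet only transversally, and away from the exceptional curves.

\smallskip
\emph{The curves $R_v$.}
Let $\zeta_1,\zeta_2$ be the projections of $E\times E$, and let $\tau_1,\tau_2,\tau_3$ be the points of order two of $E$. Consider the three lines on which $\zeta_1$, $\zeta_2$, $\zeta_1+\zeta_2$ respectively equal $0,0,\tau_1$. Together with three exceptional curves they form a hexagon. The values $\tau_2,\tau_2,\tau_3$ and $\tau_3,\tau_3,\tau_2$ give two more hexagons. The three are disjoint, so they are fibres of one elliptic fibration. For $g=12$, map $y_0y_1o\,y_2z_2z_0$ to the first of them.

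Call the remaining vertices \emph{free}; for $g=11$ all vertices are free. Map them to lines coming from subgroups $\{(j\zeta,(j+1)\zeta)\}$, for distinct large multiples $j$ of $4$. If a free vertex is adjacent to an exceptional curve of the hexagon, choose the translate which meets that curve. Each of these lines meets each of the other lines used in at least six points. So we can assign to the edges of $\tG$ transversal intersection points, distinct on each $R_v$. For each free $v$, fix an exceptional curve $E_v$ meeting $R_v$ away from these points. The tree $T_v$ will start with $E_v$.

Call a family $(\beta_v)$ in $\Pic(S_0)\otimes\CC$ \emph{good} if it spans and, for $g=12$, satisfies (G1)--(G4). Good families contain a nonempty Zariski open set, invariant under the linear group. An ample class $H$ and the six classes of the hexagon are independent, and the linear group is transitive on independent $7$-tuples. So this open set meets the affine space on which $\sum\beta_v=mH$ and the non-free classes are fixed. Its complement there lies in a hypersurface of bounded degree. Hence any integral family in that affine space becomes good after a bounded integral perturbation.

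\smallskip
\emph{The trees, for $p$ large and $m\ge1$.}
Take $d=1$. Let $C_1,\dots,C_{32}$ be the $16$ exceptional curves and the $16$ lines from the subgroups $\zeta_1=0$, $\zeta_2=0$, $\zeta_1+\zeta_2=0$, $\zeta_2=\sqrt{-1}\,\zeta_1$. They generate $\Pic(S_0)$. Indeed, the exceptional curves and the differences of parallel lines generate the Kummer lattice, and the four subgroups generate the quotient $\operatorname{NS}(E\times E)$. The class $H_0=\sum C_j$ is positive on each $C_j$, hence ample.

Let $F$ be the class of a fibre of $S_0\to E/\pm1$ induced by $\zeta_1$, and let $G$ be the line $\zeta_2=0$. Then $F\cdot G=1$ and $F\cdot H_0=12$. Let $\varrho_1,\dots,\varrho_4$ be the differences of four disjoint pairs of exceptional curves not meeting $G$. The class $H=nH_0+G+kF+\sum k_j\varrho_j$ has degrees $2n$ and $2n+1$ on suitable exceptional curves, so it is primitive, and
\[
\tfrac12H^2=\tfrac12(nH_0+G)^2+k(12n+1)-2\textstyle\sum k_j^2 .
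\]
Take $n$ maximal with $\frac12(nH_0+G)^2\le p-1$. By the four squares theorem we can solve $\frac12H^2=p-1$ with $\sum k_j^2\le12n$ and $k$ bounded. Then $H=nH_0+O(\sqrt n)$, which is ample for large $p$.

The incidences between the $16$ lines and the exceptional curves form a connected $4$-valent graph. Follow an Euler circuit $N$ times, starting from $E_v$. This gives an immersed chain of rational curves of class $2NH_0$. In each turn there are four unused points at which a copy of a given $C_j$ can be attached. Attach $n_j\le N$ copies of $C_j$, at most one in each turn, spread evenly along the chain. We get a tree of class $\sum(2N+n_j)C_j$. Every large integral class in a small open cone around $H_0$ arises in this way with $n_j\ge N/4$, and so from at least $4^{N/4}$ different trees. The class of a subtree cut off by a node is within a bounded distance of the ray of the whole tree.

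Fix classes $\gamma_v$ in this cone, one for each free vertex, with sum $H_0$ and none proportional to $H_0$. For $p$ large we can choose trees $T_v$ of class $mn\gamma_v+O(m\sqrt n)$ such that $(\beta_v)$ is good and has sum $mH$. A subtree of class proportional to $H$ would have a positive multiple of $H$ as its class. Its direction would then tend both to $H_0$ and to $\gamma_v$ as $p\to\infty$. So condition (c) of Definition \ref{def:graphmap} holds for large $p$. Since $N$ is of order $\sqrt{p_a}$, this proves (i) and (ii) for all large $p$ and all $m$.

\smallskip
\emph{The trees, for $p$ fixed and $m$ large.}
On a dense open subset of $\B_p$, the system $|H|$ contains an irreducible rational curve $K$ with $p\ge2$ nodes \cite{Ch}. We claim that this subset contains one of the surfaces $S_0$. The primitive cohomology lattice contains two orthogonal hyperbolic planes, with bases $(e_i,e'_i)$. The positive real planes containing $\nu=e_1+2e'_1$ form a totally real submanifold of the period domain, of real dimension $19$. It lies in no proper analytic subset. The planes spanned by $\nu$ and a primitive vector $\nu'\perp\nu$ with $\nu'\equiv e_2\pmod2$ are dense in it. They give surfaces with transcendental lattice $\langle4\rangle\oplus\langle4d\rangle$, and this lattice characterizes $S_0$. The claim follows.

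Choose the free lines so that $K$ misses the points $R_v\cap E_v$. Choose a good integral family $(\beta_v)$ with sum $H$, such that neither $\beta_v-R_v$ nor $\beta_v-R_v-E_v$ is a multiple of $H$ for $v$ free. Every effective class on $S_0$ is a sum of classes of rational curves (Bogomolov--Mumford, see \cite{LL}). Write
\[
\beta_v-R_v-E_v\equiv D_1+\dots+D_l\pmod{\ZZ H}
\]
with $D_i$ integral and rational, and $l$ minimal. No partial sum is then a multiple of $H$.

Let $T_v$ consist of $E_v$ followed by a long chain of copies of the normalization of $K$, where consecutive copies are glued along the two branches of a node of $K$. To each of the last $l$ copies attach in the same way one more copy, and glue to it the normalization of one $D_i$ at a point over $K\cap D_i$. Since $K$ has at least two nodes, all gluing points can be taken distinct. The number of ways to do so is exponential in the length of the chain.

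This construction changes the $\beta_v$ only by multiples of $H$. That translates $P$ and leaves the $w_h$ unchanged, so the family remains good. Conditions (a) and (c) are clear. Lengthening a chain gives every large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) By Propositions \ref{prop:torelli} and \ref{prop:ascent}, it is enough to find a rigid component with $g=12$. Take the graph map of Proposition \ref{prop:exist}(i), and let $U$ and $\V$ be as in Lemma \ref{lem:local}. Then (R1) holds, and (R2) follows from Proposition \ref{prop:limit} and Theorem \ref{thm:model}.

Suppose that (R3) fails, for a cover $\Sigma\to S$ of degree $n\ge2$. On a desingularization $\Sigma'$ of $\Sigma$, the normal bundle of a general lifted curve is a subsheaf of $\omega_C$ containing all of $H^0(\omega_C)$. So it equals $\omega_C$, and $K_{\Sigma'}\cdot C=0$. The ratio of two $2$-forms on $\Sigma'$ is therefore constant on the lifted curves. These curves join two general points, so $p_g(\Sigma')=1$.

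Choose a curve in $\B_p$ through $S_0$ and a very general point, and let $\mathcal S$ be the family of surfaces over it. Over the line of $V\subset A$ spanned by the hexagon, $U$ contains a curve of maps to $S_0$ in which the hexagon has become a moving elliptic fibre. As $U\to A/V$ is equidimensional, these maps are limits of members of a family $B$ as in (R3) on the general fibre of $\mathcal S$. After a finite base change, the corresponding covers fit into a finite morphism $\mathcal Z\to\mathcal S$ of degree $n$, with $\mathcal Z$ normal and with reduced central fibre $\mathcal Z_0$.

Each component of $\mathcal Z_0$ dominates $S_0$, so it has positive geometric genus. In a semistable model, the geometric genera of the components of a fibre add up to at most that of the general fibre. Hence $\mathcal Z_0$ is irreducible, of geometric genus one and of degree $n$ over $S_0$. The general elliptic fibre of $S_0$ lifts to $\mathcal Z_0$. So $\mathcal Z_0$ is birational to a base change of degree $n$ of the elliptic fibration. Because of the three fibres $I_6$, a relatively minimal model of this base change has Euler number at least $18n\ge36$. Then $\chi(\Oc)\ge3$ and $p_g\ge2$, a contradiction. So $\V$ is rigid.

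(ii) For each graph map of Proposition \ref{prop:exist}(ii), the germ $U$ maps finitely, hence surjectively, to the deformation space of the graph curve of $\Gamma$, by Lemma \ref{lem:local}. These germs are disjoint in the space of stable maps to the fibres of the universal deformation of $(S_0,H)$. A general curve of genus $11$ near the graph curve thus has a nodal model in each of them. Every isomorphism between nearby polarized surfaces is induced by $\operatorname{Aut}(S_0,H)$. This is a finite subgroup of $\operatorname{GL}_{22}(\ZZ)$, so its order is bounded. The assertion follows for any $\epsilon<\epsilon'$, once $p_0$ is large enough.
\end{proof}

We end with the points that remain open.

\begin{question}
Is $c$ birational onto its image for $m=1$, $g=12$ and every $p\ge13$? For a given $p$, our method needs a graph map satisfying (G1)--(G4), and we can produce one only when there is room for large trees.
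\end{question}

\begin{question}
For $m\ge2$, $g\ge12$ and $p_a$ large, is every component of $\V_{p,m,\delta}$ rigid? This would follow from the conjectured irreducibility of $\V_{p,m,\delta}$.
\end{question}

\begin{question}
What is the degree of $c$ for $g=11$? Is its logarithm asymptotic to $4\pi\sqrt{p_a}$, as it is for the number of rational curves in a primitive class?
\end{question}

\end{document}
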